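\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\Rs}{R^{\star}_P}

\begin{document}
\title{A Short Proof of Order-Optimality\\ in Private Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ravindrakumar, Panda, Karamchandani and Prabhakaran (2016) studied coded caching in which every user must remain ignorant of the files it has not asked for. They proved that a scheme based on secret sharing is within a factor $16$ of the optimal rate once the cache size reaches a threshold. We give a short, self-contained proof of this theorem, with $6$ in place of $16$. The lower bound examines a single demand vector, in which each user asks for the file that is least known at its turn. The comparison with the achievable rate needs no division into memory regimes, and the scheme uses only XORs. A second greedy argument removes the threshold and gives a factor $8$ for all cache sizes.
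\end{abstract}

\section{Introduction}
\label{Sec:Intro}
A content provider can lighten its peak load by storing data near its users ahead of time. Maddah-Ali and Niesen~\cite{MAN} showed that the saving is much larger when the stored data is chosen so that one coded transmission serves many users. Their scheme, however, hands each user pieces of every file in the library.

Ravindrakumar, Panda, Karamchandani and Prabhakaran~\cite{RPKP} introduced \textit{private coded caching}, which forbids this: a user's cache and the broadcast together may reveal only the file that the user requested. Their main theorem states that an explicit rate $R_C(M)$ is achievable and is at most $16$ times the optimum, for all cache sizes $M$ above a threshold $M_0$. Their proof has three parts. The scheme invokes the existence of ramp secret sharing over large alphabets. The converse is a cut-set bound over a list of demand vectors. The two are compared in two cases, one of which splits into three memory regions and uses numerically tuned cut sizes.

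We simplify all three parts. The main change is in the converse. Go through the users in order, and let each one request the file that is most uncertain given the caches seen so far and the files already requested. The broadcast has to pay for each of these uncertainties. The privacy of the first user, under the same broadcast, shows that they decrease slowly: that user is ignorant of $N-1$ files, and each further cache removes at most $M$ files' worth of this ignorance. The resulting bound is compared with $R_C(M)$ in one chain of inequalities. In the scheme, we replace general secret sharing by a one-line XOR formula. No result beyond Fano's inequality and the basic rules for entropy is used.

Later work on this model has exploited repeated demands~\cite{SCK}, reduced the number of packets per file~\cite{MR}, found the end points of the tradeoff~\cite{FLK25}, and solved the case of three users~\cite{FLK3}. Apart from~\cite{RPKP}, the closest work is that of Fang, Liu and Kang~\cite{FLK26}. They keep the demands private as well as the files, and obtain a factor $9/2$ at every cache size in that model. Their converse also covers zero-error file-private schemes in which every broadcast is independent of the library, a condition not imposed here. It is a family of bounds indexed by groups of users and lists of alternative demands, and two choices within the family are combined to get the gap. Their constant is smaller than ours, but the proof of our main theorem needs neither groups nor alternative demands.

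Several ingredients are borrowed. The placement and delivery pattern is that of~\cite{MAN,RPKP}, and so is the use in~\cite{RPKP} of one user's privacy to discount a cache and a broadcast. The chain-rule step~\eqref{Eqn:Chain} is known from converses without privacy~\cite{WLG,WBW,YMA}, where it is followed by averaging over demands; we choose one demand vector greedily instead. Our shares rest on the familiar fact that the boundary of a boundary is zero, and a similar pairwise cancellation is used for another purpose in~\cite{YMAexact}. The rounding in~\eqref{Eqn:Upper} also appears in~\cite{FLK26}. The extension in Section~\ref{Sec:Small} adapts the idea of~\cite{FLK26} of comparing cache entropies under different demands.

Section~\ref{Sec:Setup} fixes the model and Section~\ref{Sec:Results} states the results. The scheme is in Section~\ref{Sec:Scheme}, and the lower bound and the comparison are in Section~\ref{Sec:Converse}. These two sections contain the whole proof of the main theorem. Section~\ref{Sec:Small} treats cache sizes below the threshold, and Section~\ref{Sec:Discussion} closes with some remarks.

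\section{Problem Formulation}
\label{Sec:Setup}
\noindent{\em Notation:} We write $[n]=\{1,\ldots,n\}$ and $\mb{Y}_A=(Y_i:i\in A)$. Bitwise XOR is denoted by $\oplus$.

The model is that of~\cite{RPKP}. There are $N\ge2$ files and $K\ge2$ users. The files $\mb{W}=(W_1,\ldots,W_N)$ are independent uniform strings of $F$ bits. In the \textit{placement phase}, the server draws the cache contents $\mb{Z}=(Z_1,\ldots,Z_K)$, each of at most $MF$ bits, from a distribution that may depend on $\mb{W}$. In the \textit{delivery phase}, a demand vector $\mb{d}\in[N]^K$ is made public and the server broadcasts a function $X_{\mb{d}}$ of $(\mb{W},\mb{Z})$ of at most $RF$ bits. User $k$ then estimates $W_{d_k}$ from $(Z_k,X_{\mb{d}})$.

A scheme is $(\epsilon,\delta)$-\textit{private} if, for every $\mb{d}$, the probability that some user errs is at most $\epsilon$, and
\[
I(\mb{W}_{[N]\setminus\{d_k\}};Z_k,X_{\mb{d}})\le\delta\qquad\text{for all }k\in[K].
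\]

\begin{mydef}
We call $(M,R)$ {\em privately achievable} if, for all $\epsilon,\delta>0$, an $(\epsilon,\delta)$-private scheme exists whenever $F$ is sufficiently large. The infimum of such $R$ for a given $M$ is denoted by $\Rs(M)$.
\end{mydef}

\section{Main Results}
\label{Sec:Results}
Following~\cite{RPKP}, let $R_C(M)$ be the lower convex envelope of the points
\begin{equation}
\label{Eqn:Corners}
\left(1+\frac{Nt}{K-t},\ \frac{K}{t+1}\right),\quad t=0,1,\ldots,K-2,\qquad\text{and}\qquad\big(N(K-1),\ 1\big).
\end{equation}
Put $R_C(M)=1$ for $M>N(K-1)$. This function is nonincreasing on $M\ge1$. The first result is~\cite[Theorem~1]{RPKP}, which we prove afresh.

\begin{theorem}
\label{Thm:Achievable}
For all $M\ge1$, we have $\Rs(M)\le R_C(M)$.
\end{theorem}

The second result takes the place of the cut-set bound.

\begin{theorem}
\label{Thm:Lower}
For all $M\ge1$ and $s\in[K]$,
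\begin{equation}
\label{Eqn:Lines}
\Rs(M)\ge s-\binom{s}{2}\frac{M}{N-1}.
\end{equation}
Consequently,
\begin{equation}
\label{Eqn:Half}
\Rs(M)\ge\frac12\min\left\{K,\ \frac{N+M-1}{M}\right\}.
\end{equation}
\end{theorem}

Together they give the main theorem. It is~\cite[Theorem~3]{RPKP}, on the same range of parameters, with $16$ lowered to $6$.

\begin{theorem}
\label{Thm:Main}
For $M\ge M_0\triangleq1+\max\left\{0,\frac{N(K-N)}{(N-1)K+N}\right\}$,
\[
1\le\frac{R_C(M)}{\Rs(M)}\le6.
\]
\end{theorem}

When $K>N$, this leaves out the cache sizes $1\le M<M_0$. The last result covers them too. It is not used in the proof of Theorem~\ref{Thm:Main}.

\begin{theorem}
\label{Thm:All}
For all $M\ge1$, we have $R_C(M)\le8\Rs(M)$.
\end{theorem}

\section{Achievability Scheme}
\label{Sec:Scheme}
\subsection{Example}
Let $K=3$. Cut each file into halves $W_n^1,W_n^2$, draw a uniform pad $Y_n$ of the same length, and form the shares
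\[
S_n^1=W_n^1\oplus Y_n,\qquad S_n^2=W_n^2\oplus Y_n,\qquad S_n^3=Y_n.
\]
One share says nothing about $W_n$, and all three determine it. User $k$ stores $S_n^k$ for every $n$, and each pair $\{i,j\}$ of users stores a common key $T_{\{i,j\}}$. For each pair, the server sends $T_{\{i,j\}}\oplus S_{d_i}^j\oplus S_{d_j}^i$. Every user obtains its two missing shares, and the third transmission is hidden from it by a key. This achieves $(M,R)=(1+N/2,\,3/2)$.

\subsection{Generalized Achievability Scheme}
We now prove Theorem~\ref{Thm:Achievable}. Fix $t\in\{0,\ldots,K-1\}$. The letters $J$, $L$ and $V$ denote subsets of $[K]$ of sizes $t-1$, $t$ and $t+1$, respectively. (For $t=0$ there is no $J$.)

Cut each file $W_n$ into $\binom{K-1}{t}$ equal packets $W_n^L$, indexed by the sets $L$ with $K\notin L$. Put $W_n^L=0$ when $K\in L$. Draw packets $Y_n^J$ (the \textit{pads}) and $T_V$ (the \textit{keys}) uniformly, independently of each other and of the files. Define the \textit{shares}
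\begin{equation}
\label{Eqn:Shares}
S_n^L=W_n^L\oplus\bigoplus_{j\in L}Y_n^{L\setminus\{j\}}.
\end{equation}
User $k$ stores the shares $S_n^L$ with $n\in[N]$ and $k\in L$, and the keys $T_V$ with $k\in V$. For every $V$, the server broadcasts
\begin{equation}
\label{Eqn:Delivery}
E_V=T_V\oplus\bigoplus_{j\in V}S_{d_j}^{V\setminus\{j\}}.
\end{equation}
A cache holds $N\binom{K-1}{t-1}+\binom{K-1}{t}$ packets and the broadcast has $\binom{K}{t+1}$ packets. Hence $M=1+Nt/(K-t)$ and $R=K/(t+1)$.

\smallskip
\noindent{\em Recovery.} If $k\in V$, user $k$ stores every term on the right of~\eqref{Eqn:Delivery} except $S_{d_k}^{V\setminus\{k\}}$. It therefore obtains all the shares of $W_{d_k}$. The shares determine the file: for $K\notin L$ and $V=L\cup\{K\}$,
\[
\bigoplus_{j\in V}S_n^{V\setminus\{j\}}=W_n^L,
\]
because each pad $Y_n^{V\setminus\{i,j\}}$ occurs twice, and $W_n^{V\setminus\{j\}}=0$ for $j\ne K$.

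\smallskip
\noindent{\em Privacy.} Everything that user $k$ sees is a function of the following two collections:
\begin{itemize}
\item $A$: the file $W_{d_k}$, the pads of that file, and the keys $T_V$ with $k\in V$;
\item $B$: the shares $S_n^L$ with $n\ne d_k$ and $k\in L$, and the packets $E_V$ with $k\notin V$.
\end{itemize}
Condition on $\mb{W}$, on $A$, and on all pads $Y_n^J$ with $k\in J$. Each share $S_n^L$ in $B$ is then a constant plus its own pad $Y_n^{L\setminus\{k\}}$, so these shares are jointly uniform. Given all the pads as well, each $E_V$ in $B$ is a constant plus its own key $T_V$. Thus $B$ is uniform and independent of $(\mb{W},A)$. Since $A$ is independent of $\mb{W}_{[N]\setminus\{d_k\}}$, so is $(A,B)$, and the leakage is zero.

\smallskip
For $t=K-1$, the only key $T_{[K]}$ belongs to $A$ for every user and hides nothing from them. Omitting it gives the last point $(N(K-1),1)$ of~\eqref{Eqn:Corners}.

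A point of the envelope is reached by cutting the files into two parts and serving the parts by two of these schemes with independent randomness. The error and the leakage remain zero. If the lengths do not divide evenly, round the parts down and serve the $O(1)$ remaining bits by the scheme with $t=0$, which needs the least memory. This raises the rate by $O(1/F)$ and does not affect the infimum $\Rs(M)$.\hfill$\square$

\section{Lower Bound and Order-Optimality}
\label{Sec:Converse}
Let $(M,R)$ be privately achievable, and take an $(\epsilon,\delta)$-private scheme. Measure entropy in units of $F$ bits and put $\eta=\epsilon+(1+\delta)/F$, which can be made as small as we wish. By Fano's inequality and the leakage constraint, for all $\mb{d}$ and $k$,
\begin{align}
H(W_{d_k}\mid Z_k,X_{\mb{d}})&\le\eta,\label{Eqn:Rec}\\
I(\mb{W}_{[N]\setminus\{d_k\}};Z_k,X_{\mb{d}})&\le\eta.\label{Eqn:Priv}
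\end{align}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Choose the demands one at a time. Given $d_1,\ldots,d_{k-1}$, put
\[
U_k=(Z_1,\ldots,Z_k,\,W_{d_1},\ldots,W_{d_{k-1}}),\qquad h_k=\max_{n\in[N]}H(W_n\mid U_k),
\]
and let $d_k$ attain the maximum. Let $X$ be the broadcast for the resulting demand vector.

Apply the chain rule along the sequence $Z_1,W_{d_1},Z_2,W_{d_2},\ldots$, and keep only the terms that belong to files. By~\eqref{Eqn:Rec},
\begin{equation}
\label{Eqn:Chain}
R\ge H(X)\ge\sum_{k=1}^{s}I(X;W_{d_k}\mid U_k)\ge\sum_{k=1}^{s}(h_k-\eta).
\end{equation}

To bound $h_k$, let $\overline{\mb{W}}$ consist of the $N-1$ files other than $W_{d_1}$. Then
\begin{equation}
\label{Eqn:Greedy}
N-1-\eta\ \le\ H(\overline{\mb{W}}\mid X,Z_1)\ \le\ H(U_k\mid X,Z_1)+H(\overline{\mb{W}}\mid X,U_k)\ \le\ (k-1)(M+\eta)+(N-1)h_k.
\end{equation}
The first step is~\eqref{Eqn:Priv} for user~$1$. In the last step, $U_k$ adds to $Z_1$ only $k-1$ caches and $k-1$ files that are decodable by~\eqref{Eqn:Rec}, and every file has entropy at most $h_k$ given $U_k$. Hence $h_k\ge1-(k-1)M/(N-1)-k\eta$. Substituting in~\eqref{Eqn:Chain} and letting $\eta\to0$ proves~\eqref{Eqn:Lines}.

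Finally, if $r>1$, $s=\lfloor r\rfloor$ and $\mu\le1/(r-1)$, then
\begin{equation}
\label{Eqn:Round}
s-\binom{s}{2}\mu\ \ge\ s-\frac{s(s-1)}{2(r-1)}\ =\ \frac r2+\frac{(r-s)(s+1-r)}{2(r-1)}\ \ge\ \frac r2.
\end{equation}
Taking $\mu=M/(N-1)$ and $r=\min\{K,1+1/\mu\}$ gives~\eqref{Eqn:Half}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The left inequality is Theorem~\ref{Thm:Achievable}. For the right one, put
\[
q=\frac{M-1}{N+M-1},\qquad t=\lfloor Kq\rfloor\le K-1.
\]
The inequality $t\le Kq$ says that $1+Nt/(K-t)\le M$. As $R_C$ is nonincreasing,
\begin{equation}
\label{Eqn:Upper}
R_C(M)\le\frac{K}{t+1}\le\overline{R}\triangleq\min\left\{K,\frac1q\right\},
\end{equation}
where $1/0=\infty$. Solving for $M$ shows that, for $M\ge1$, the hypothesis $M\ge M_0$ is equivalent to $q+1/K\ge1/N$. Therefore
\begin{equation}
\label{Eqn:Compare}
\frac{3}{\overline{R}}\ \ge\ 2q+\frac1K\ \ge\ q+\frac1N\ \ge\ \frac{M}{N+M-1}.
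\end{equation}
Since also $\overline{R}\le K$, the bound~\eqref{Eqn:Half} gives $R_C(M)\le\overline{R}\le6\Rs(M)$.
\end{proof}

\section{Small Caches}
\label{Sec:Small}
Below the threshold, the rate is governed by the keys rather than by the files. The greedy argument still applies if we choose users instead of files. Write $m=M-1$.

\begin{lemma}
\label{Lem:Small}
If $K\ge N$, then for all $s\in[K-N+1]$,
\[
\Rs(M)\ge s(1-m)-\binom{s}{2}\frac{m}{N-1}.
\]
\end{lemma}

\begin{proof}
Keep the conventions of Section~\ref{Sec:Converse}. Suppose that $d_k=1$ and that some other user requests a different file. The privacy of that user gives $H(W_1\mid X_{\mb{d}})\ge1-\eta$. Hence, as in~\cite[Lemma~2]{FLK26},
\begin{equation}
\label{Eqn:Residual}
H(Z_k\mid X_{\mb{d}},W_1)=H(Z_k\mid X_{\mb{d}})+H(W_1\mid Z_k,X_{\mb{d}})-H(W_1\mid X_{\mb{d}})\le m+2\eta.
\end{equation}

Relabel the users greedily, so that for each $k\ge2$ the quantity $H(Z_j\mid\mb{Z}_{[k-1]},W_1)$ is maximized over $j\ge k$ by $j=k$. Call this maximum $g_k$. Let $X$ be the broadcast when user~$1$ requests file~$2$ and all others request file~$1$. By~\eqref{Eqn:Residual},
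\begin{equation}
\label{Eqn:ChainSmall}
R\ge I(X;Z_2,\ldots,Z_{s+1}\mid Z_1,W_1)\ge\sum_{k=2}^{s+1}g_k-s(m+2\eta).
\end{equation}

Now fix $k$ with $2\le k\le s+1$, so that $k+N-2\le K$. Let $X'$ be the broadcast when users $k,\ldots,k+N-2$ request files $2,\ldots,N$ and all others request file~$1$. Starting from $(X',Z_1)$, reveal in turn the file $W_1$, the caches $Z_2,\ldots,Z_{k-1}$, the caches $Z_k,\ldots,Z_{k+N-2}$, and the files $W_2,\ldots,W_N$. Bound the four conditional entropies by~\eqref{Eqn:Rec}, \eqref{Eqn:Residual}, the choice of $g_k$, and~\eqref{Eqn:Rec}, respectively. With~\eqref{Eqn:Priv}, this gives
\[
N-1-\eta\le H(W_2,\ldots,W_N\mid X',Z_1)\le\eta+(k-2)(m+2\eta)+(N-1)g_k+(N-1)\eta.
\]
So $g_k\ge1-(k-2)m/(N-1)-O(\eta)$, with a constant that depends only on $K$. Substitute in~\eqref{Eqn:ChainSmall} and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:All}]
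By~\eqref{Eqn:Upper}, which holds for all $M\ge1$, it suffices to show that $\overline{R}\le8\Rs(M)$.

If $m\ge1/3$, then $\overline{R}\le(N+m)/m\le4(N+m)/M$. If $m<1/3$ and $K\le3N$, then $\overline{R}\le3N\le4(N+m)/M$. In both cases~\eqref{Eqn:Half} gives the claim.

Suppose now that $m<1/3$ and $K>3N$. Put $\mu=\frac{m}{(1-m)(N-1)}$ and $r=\min\{K-N+1,\,1+1/\mu\}$. Lemma~\ref{Lem:Small} and~\eqref{Eqn:Round} give $\Rs(M)\ge(1-m)r/2\ge r/3$. We have $K-N+1\ge2K/3$ and, when $m>0$,
\[
1+\frac1\mu=\frac{N-1-(N-2)m}{m}\ge\frac{2N-1}{3m}\ge\frac37\cdot\frac{3N+1}{3m}\ge\frac{3}{7q}.
\]
Thus $r\ge3\overline{R}/7$, and $\overline{R}\le7\Rs(M)$.
\end{proof}

\section{Discussion}
\label{Sec:Discussion}
The proof of Theorem~\ref{Thm:Lower} uses the privacy of one user under one demand vector. This is already enough to recover the cut-set bound of~\cite{RPKP}.

\begin{remark}
Let $s\le\min\{K,N/2\}$. A file that has already been requested has zero entropy given $U_k$, so the maximizers $d_1,\ldots,d_s$ can be chosen distinct. In~\eqref{Eqn:Greedy}, the files $W_{d_1},\ldots,W_{d_k}$ then contribute at most $\eta$ to $H(\overline{\mb{W}}\mid X,U_k)$, and $(N-1)h_k$ improves to $(N-k)h_k+\eta$. Therefore
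\[
\Rs(M)\ \ge\ s-\sum_{k=1}^{s}\frac{(k-1)(M-1)}{N-k}\ \ge\ s-\frac{s(s-1)(M-1)}{2(N-s)}\ \ge\ s-\frac12\cdot\frac{(s-1)(M-1)}{\lfloor N/s\rfloor-1}.
\]
Without the factor $\frac12$, the last expression is the bound of~\cite[Theorem~2]{RPKP}.
\end{remark}

\begin{remark}
The comparison in~\cite{RPKP} is carried out with the closed form
\[
\widetilde{R}(M)=\frac{K(N+M-1)}{N+(K+1)(M-1)}=\frac{1}{q+1/K},
\]
which passes through the points of~\eqref{Eqn:Corners} with $t\le K-2$. Since $2/\widetilde{R}(M)\ge2q+1/K$, the chain~\eqref{Eqn:Compare} gives $\widetilde{R}(M)\le4\Rs(M)$ for $M\ge M_0$. Between the corner points, however, the closed form need not be achievable. For $N=100$, $K=3$ and $M=26$ it equals $15/8$, whereas~\eqref{Eqn:Lines} gives $\Rs(M)>2.2$. For this reason Theorem~\ref{Thm:Main} is stated and proved for the envelope.
\end{remark}

One may also ask that an eavesdropper on the link learn nothing about the files, as in~\cite{STC}. Our comparisons use only the rate $K/(t+1)$ with $t=\lfloor Kq\rfloor$. At this value of $t$ the caches have room for all the keys, even when $t=K-1$, and every packet~\eqref{Eqn:Delivery} is masked by its own key. The factors $6$ and $8$ therefore hold for this scheme under the additional requirement as well. We have not tried to optimize these constants, and we have not revisited the decentralized scheme of~\cite{RPKP}, which plays no role in the main theorem.

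\begin{thebibliography}{13}

\bibitem{FLK25}
H.~Fang, N.~Liu, and W.~Kang, ``Characterizing the optimal memory-rate tradeoff in secure coded caching for small buffer or small rate,'' arXiv:2504.19601, 2025.

\bibitem{FLK26}
H.~Fang, N.~Liu, and W.~Kang, ``Order-optimal coded caching with file and demand privacy,'' arXiv:2610.06998, 2026.

\bibitem{FLK3}
H.~Fang, N.~Liu, and W.~Kang, ``The exact memory-rate tradeoff for three-user secure coded caching,'' arXiv:2611.06311, 2026.

\bibitem{SCK}
Hari Hara Suthan~C, I.~Chugh, and P.~Krishnan, ``An improved secretive coded caching scheme exploiting common demands,'' arXiv:1705.08092, 2017.

\bibitem{MAN}
M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2856--2867, 2014.

\bibitem{MR}
S.~S. Meel and B.~S. Rajan, ``Secretive coded caching from PDAs,'' arXiv:2107.00399, 2021.

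\bibitem{RPKP}
V.~Ravindrakumar, P.~Panda, N.~Karamchandani, and V.~Prabhakaran, ``Private coded caching,'' arXiv:1605.01348, 2016.

\bibitem{STC}
A.~Sengupta, R.~Tandon, and T.~C. Clancy, ``Fundamental limits of caching with secure delivery,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~10, no.~2, pp.~355--370, 2015.

\bibitem{WLG}
C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690, 2016.

\bibitem{WBW}
C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' arXiv:1702.04834, 2017.

\bibitem{YMA}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' arXiv:1702.04563, 2017.

\bibitem{YMAexact}
Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, pp.~1281--1296, 2018.

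\end{thebibliography}

\end{document}
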